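\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\SC}{\omega_S}
\newcommand{\IM}{\nu_S}

\begin{document}

\title{Strong cliques and induced matchings in graphs with no induced pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong chromatic index of a graph $G$ has two natural lower bounds: the strong clique number $\SC(G)$, and the ratio $|E(G)|/\IM(G)$, where $\IM(G)$ is the largest size of an induced matching. Faudree, Gy\'arf\'as, Schelp, and Tuza proved that both are at most $\Delta(G)^2$ for bipartite graphs, whereas both equal $\frac54\Delta(G)^2$ for balanced blowups of $C_5$.

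We show that the induced $5$-cycle is the only obstruction to these two theorems. Every graph $G$ with no induced $C_5$ satisfies $\SC(G)\le\Delta(G)^2$ and $|E(G)|\le\Delta(G)^2\,\IM(G)$. Both bounds are sharp for every maximum degree. The second proves the induced matching relaxation of Mahdian's conjecture on $C_5$-free graphs, under a weaker hypothesis. Both bounds remain asymptotically valid when only a fixed blowup of $C_5$ is excluded. Together with known results, this gives an Erd\H os--Stone type theorem: for every graph $H$ with an edge, the largest strong clique number of an $H$-free graph of maximum degree at most $\Delta$ is $(c+o(1))\Delta^2$, for an explicit $c\in\{0,1,\frac54\}$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\Delta(G)$ for the maximum degree of a graph $G$, and $C_n$ for the cycle on $n$ vertices. We say that $G$ is \emph{$H$-free} if it has no subgraph, induced or not, isomorphic to $H$. Having no \emph{induced} $C_5$ is much weaker than being $C_5$-free; for example, it holds for all perfect graphs. A \emph{blowup} of a graph is obtained by replacing vertices with independent sets and edges with complete bipartite graphs.

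Two edges \emph{conflict} if they share an endpoint or are joined by an edge. A set of pairwise conflicting edges is a \emph{strong clique}, and a set of pairwise non-conflicting edges is an \emph{induced matching}. Their largest sizes in $G$ are denoted by $\SC(G)$ and $\IM(G)$. The \emph{strong chromatic index} $\chi'_S(G)$ is the least number of induced matchings that cover $E(G)$. The subject is driven by a 1985 conjecture of Erd\H os and Ne\v set\v ril, which we state without its refinement for odd degrees.

\begin{conjecture}[See \cite{FGST90}]\label{conj:EN}
Every graph $G$ satisfies $\chi'_S(G)\le\frac54\Delta(G)^2$.
\end{conjecture}

Balanced blowups of $C_5$ attain this bound. For large maximum degree, a line of work begun by Molloy and Reed~\cite{MR} has reached the coefficient $1.3332$, due to Wang~\cite{Wang}.

For bipartite graphs, Faudree, Gy\'arf\'as, Schelp, and Tuza~\cite{FGST89,FGST90} conjectured the bound $\Delta(G)^2$, and Luo, Yu, and Zhou~\cite{LYZ} recently proved it asymptotically. Mahdian proposed that the $5$-cycle alone accounts for the gap between $1$ and $\frac54$.

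\begin{conjecture}[Mahdian; see \cite{CKP,CCKP}]\label{conj:M}
Every $C_5$-free graph $G$ satisfies $\chi'_S(G)\le\Delta(G)^2$.
\end{conjecture}

Every graph with an edge satisfies
\begin{equation}\label{eq:lower}
\chi'_S(G)\ge\SC(G)\qquad\text{and}\qquad\chi'_S(G)\ge|E(G)|/\IM(G),
\end{equation}
so each conjecture has two natural relaxations. Both are classical for bipartite graphs.

\begin{theorem}[\cite{FGST89,FGST90}]\label{thm:bip}
If $G$ is bipartite, then $\SC(G)\le\Delta(G)^2$ and $|E(G)|\le\Delta(G)^2\,\IM(G)$.
\end{theorem}

Cames van Batenburg, Kang, and Pirot~\cite{CKP} extended the first inequality to $C_5$-free graphs, and to $C_{2k+1}$-free graphs of large maximum degree for $k\ge3$. For a forbidden even cycle they obtained bounds linear in the degree, which Cho, Choi, Kim, and Park~\cite{CCKP} sharpened. For general graphs, following progress by Faron and Postle~\cite{FP} and by Kumar, Mohar, and Pragada~\cite{KMP}, the clique problem was recently solved by Lu, Qiao, Ying, and Song using flag algebras.

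\begin{theorem}[\cite{LQYS}]\label{thm:LQYS}
Every graph $G$ satisfies $\SC(G)\le\frac54\Delta(G)^2$.
\end{theorem}

\bigskip

We ask what a graph must contain if one of the lower bounds in \eqref{eq:lower} exceeds $\Delta(G)^2$. In both cases the answer is an induced $5$-cycle. We begin with strong cliques.

\begin{theorem}\label{thm:clique}
If $G$ has no induced $C_5$, then $\SC(G)\le\Delta(G)^2$.
\end{theorem}

Equality holds for $K_{\Delta,\Delta}$. It also holds for balanced blowups of the triangular prism, which are far from bipartite and contain many non-induced $5$-cycles. Theorem~\ref{thm:clique} gives the bound of Conjecture~\ref{conj:M} for two classes of perfect graphs. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. A \emph{cocomparability graph} is the incomparability graph of a partial order.

\begin{corollary}\label{cor:color}
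If $G$ is a weakly chordal graph or a cocomparability graph, then $\chi'_S(G)\le\Delta(G)^2$.
\end{corollary}

For induced matchings, we can also replace $\Delta(G)^2$ by
\[
\pi(G)=\max\{\deg_G(u)\deg_G(v)\mid uv\in E(G)\}.
\]

\begin{theorem}\label{thm:matching}
If $G$ has an edge and no induced $C_5$, then $|E(G)|\le\pi(G)\,\IM(G)$. In particular, $|E(G)|\le\Delta(G)^2\,\IM(G)$.
\end{theorem}

Disjoint copies of $K_{\Delta,\Delta}$ show that this is sharp for all values of $\Delta(G)$ and $\IM(G)$. Theorem~\ref{thm:matching} proves the second relaxation of Conjecture~\ref{conj:M}. To our knowledge, it is new even for $C_5$-free graphs.

Next we show that exceeding $\Delta(G)^2$ by a constant factor requires a large blowup of the pentagon. A \emph{$t$-pentagon} in $G$ consists of five disjoint sets $V_1,\dots,V_5$ of $t$ vertices each, such that $v_1v_2v_3v_4v_5v_1$ is an induced cycle whenever $v_i\in V_i$ for all $i$. The edges inside the sets $V_i$ are arbitrary.

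\begin{theorem}\label{thm:blowup}
For every $\varepsilon>0$ and every positive integer $t$, the following holds for all sufficiently large $\Delta$. If $\Delta(G)\le\Delta$ and $G$ has no $t$-pentagon, then
\[
\SC(G)\le(1+\varepsilon)\Delta^2\qquad\text{and}\qquad|E(G)|\le(1+\varepsilon)\Delta^2\,\IM(G).
\]
\end{theorem}

This supplies the middle case of the following trichotomy. It determines the coefficient of $\Delta^2$ in the problem of \cite{CKP,CCKP} for an arbitrary forbidden graph.

\begin{corollary}\label{cor:ES}
Let $H$ be a graph with an edge, and let $s_H(\Delta)$ be the maximum of $\SC(G)$ over all $H$-free graphs $G$ with $\Delta(G)\le\Delta$. Then
\[
\lim_{\Delta\to\infty}\frac{s_H(\Delta)}{\Delta^2}=
\begin{cases}
0&\text{if $H$ is bipartite,}\\
1&\text{if $H$ is a non-bipartite subgraph of a blowup of $C_5$,}\\
5/4&\text{otherwise.}
\end{cases}
\]
\end{corollary}

We do not prove Conjecture~\ref{conj:EN} or Conjecture~\ref{conj:M}. Apart from Corollary~\ref{cor:color}, our results concern the two quantities in \eqref{eq:lower}; see Remark~\ref{rem:open}.

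Both exact theorems are proved by removing stars one at a time. Ordered star forests were used for strong edge coloring by Luo, Yu, and Zhou~\cite{LYZ} in bipartite graphs and by Wang~\cite{Wang} in general graphs, and Observation~\ref{obs:star} comes from their work. They choose the centers at random. We choose them deterministically, and we weight the leaves so that triangles compensate for non-induced $5$-cycles.

Section~\ref{sec:prelim} contains the tools. Theorem~\ref{thm:clique} and Corollary~\ref{cor:color} are proved in Section~\ref{sec:clique}, Theorem~\ref{thm:matching} in Section~\ref{sec:matching}, and Theorem~\ref{thm:blowup} and Corollary~\ref{cor:ES} in Section~\ref{sec:blowup}.

\section{Preliminaries}\label{sec:prelim}

For $W\subseteq V(G)$, we write $G[W]$ for the subgraph induced by $W$, and $G-W$ for $G[V(G)\setminus W]$.

A \emph{star sequence} of $G$ is a sequence of vertices $a_1,\dots,a_r$ obtained as follows. Put $G_1=G$. Given $G_i$, choose a vertex $a_i\in V(G_i)$, and put
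\[
N_i=N_{G_i}(a_i),\qquad G_{i+1}=G_i-(N_i\cup\{a_i\}).
\]
We abbreviate $\deg_{G_i}$ to $d_i$. The following is immediate.

\begin{observation}\label{obs:star}
The vertex $a_i$ has no neighbor in $V(G_{i+1})$. Hence, for $b\in N_i$ and $uv\in E(G_{i+1})$, the edges $a_ib$ and $uv$ conflict in $G$ if and only if $b$ is adjacent to $u$ or $v$.
\end{observation}

For an ordered pair $(a,b)$ of adjacent vertices of a graph $F$, define
\[
\mu_F(a,b)=\deg_F(b)-\tfrac12|N_F(a)\cap N_F(b)|.
\]
This number is positive. For a star sequence we abbreviate $\mu_{G_i}$ to $\mu_i$.

\begin{lemma}\label{lem:mu}
Let $F$ be a graph.
\begin{itemize}
\item[\rm(i)] For every vertex $a$, exactly $\sum_{b\in N_F(a)}\mu_F(a,b)$ edges of $F$ have an endpoint in $N_F(a)$.
\item[\rm(ii)] For every non-empty $S\subseteq E(F)$, there is a vertex $a$ incident with an edge of $S$ such that at most $\sum_{b:\,ab\in S}\mu_F(a,b)$ edges of $S$ have an endpoint in $N_F(a)$.
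\end{itemize}
\end{lemma}

\begin{proof}
(i) The degree sum over $N_F(a)$ counts the edges inside $N_F(a)$ twice and the edges leaving $N_F(a)$ once. The subtracted terms add up to the number of edges inside $N_F(a)$.

(ii) Let $g(a)=\sum_{b:\,ab\in S}\mu_F(a,b)$, and let $h(a)$ be the number of edges of $S$ with an endpoint in $N_F(a)$. Then
\[
\sum_a g(a)=\sum_{uv\in S}\bigl(\mu_F(u,v)+\mu_F(v,u)\bigr)=\sum_{uv\in S}|N_F(u)\cup N_F(v)|=\sum_a h(a).
\]
Since $h\ge0$ and $g$ vanishes at the vertices not incident with $S$, some vertex $a$ incident with $S$ has $g(a)\ge h(a)$.
\end{proof}

The next lemma is the extremal statement behind Theorem~\ref{thm:clique}. Let $F$ be a graph with a linear order on its vertices. For a vertex $p$, let $R(p)$ be the set of vertices at distance at most $2$ from $p$ in the \emph{complement} of $F[\{x\mid x\le p\}]$. Note that $p\in R(p)$.

\begin{lemma}\label{lem:ordered}
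Let $\Delta$ be a positive integer, and let $F$ be an ordered graph on $n$ vertices. If $|R(p)|\le\Delta$ for every vertex $p$, then $|E(F)|\ge\Delta(n-\Delta)$.
\end{lemma}

\begin{proof}
We may assume that $n>\Delta$. Let $A$ consist of the first $\Delta$ vertices, and let $T=V(F)\setminus A$. Let $\mathcal P$ be the set of non-adjacent pairs $(p,x)\in T\times A$. There are $\Delta(n-\Delta)-|\mathcal P|$ edges between $T$ and $A$, so it suffices to prove
\begin{equation}\label{eq:P}
|\mathcal P|\le|E(F[A])|+|E(F[T])|.
\end{equation}

For $p\in T$, the hypothesis gives $|A\setminus R(p)|\ge|T\cap R(p)|$. The set $T\cap R(p)$ consists of $p$ and some earlier vertices. Going through $T$ in order, we can therefore choose $f(p)\in A\setminus R(p)$ so that
\begin{equation}\label{eq:f}
f(p)\ne f(q)\qquad\text{for all }q\in(T\cap R(p))\setminus\{p\}.
\end{equation}

Let $(p,x)\in\mathcal P$. Then $R(p)$ contains $x$ and every non-neighbor of $x$ in $A$. Hence $f(p)x$ is an edge of $F[A]$, and we charge $(p,x)$ to this edge.

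The \emph{ordered} pair $(f(p),x)$ determines $(p,x)$. Indeed, if $(q,x),(p,x)\in\mathcal P$ and $q<p$, then $q\in R(p)$, so $f(q)\ne f(p)$ by \eqref{eq:f}. Thus every edge of $F[A]$ is charged at most twice.

Suppose that an edge $xy$ is charged twice, by pairs $(p,x)$ and $(q,y)$ with $f(p)=y$ and $f(q)=x$. Then $p\ne q$, and by symmetry we may assume that $q<p$. If $p$ and $q$ were non-adjacent, then $pqy$ would be a path in the complement, and so $f(p)=y\in R(p)$, a contradiction. Hence $pq\in E(F[T])$. Since $pq$ determines the edge $f(p)f(q)=xy$, at most $|E(F[T])|$ edges are charged twice. This proves \eqref{eq:P}.
\end{proof}

We will also use three known results. Here $L(G)^2$ is the graph on $E(G)$ in which conflicting edges are adjacent.

\begin{theorem}[\cite{CST,GL}]\label{thm:classes}
If $G$ is weakly chordal, then so is $L(G)^2$. If $G$ is a cocomparability graph, then so is $L(G)^2$.
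\end{theorem}

\begin{theorem}[\cite{Vu}]\label{thm:Vu}
For a fixed bipartite graph $H$, every $H$-free graph of maximum degree at most $\Delta$ has strong chromatic index $O(\Delta^2/\log\Delta)$.
\end{theorem}

\begin{theorem}[\cite{Erdos}]\label{thm:Erdos}
For every $\beta>0$ and every positive integer $t$, the following holds for every sufficiently large finite set $W$. Every subset of $W^5$ of size at least $\beta|W|^5$ contains a product $V_1\times\dots\times V_5$ with $|V_1|=\dots=|V_5|=t$.
\end{theorem}

\section{Proofs of Theorem~\ref{thm:clique} and Corollary~\ref{cor:color}}\label{sec:clique}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $\Delta=\Delta(G)$, and let $S$ be a non-empty strong clique of $G$. We build a star sequence. As long as $S_i=S\cap E(G_i)$ is non-empty, let $a_i$ be the vertex given by Lemma~\ref{lem:mu}~(ii) for $G_i$ and $S_i$, and put
\[
L_i=\{b\mid a_ib\in S_i\}\subseteq N_i.
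\]
The edges of $S_i\setminus S_{i+1}$ are exactly the edges of $S_i$ with an endpoint in $N_i$. Hence
\begin{equation}\label{eq:step}
|S_i|-|S_{i+1}|\le\sum_{b\in L_i}\mu_i(a_i,b).
\end{equation}

Let $L$ be the union of the disjoint sets $L_i$. For $b\in L_i$, the neighbors of $b$ in $L_1\cup\dots\cup L_{i-1}$ lie outside $G_i$, and its neighbors in $L_i$ are common neighbors of $a_i$ and $b$ in $G_i$. Therefore
\[
\mu_i(a_i,b)\le\Delta-|N_G(b)\cap(L_1\cup\dots\cup L_{i-1})|-\tfrac12|N_G(b)\cap L_i|.
\]
Summing \eqref{eq:step} over $i$ now gives
\begin{equation}\label{eq:SL}
|S|\le\Delta|L|-|E(G[L])|.
\end{equation}
Order $L$ so that $L_1$ comes first, then $L_2$, and so on. We will apply Lemma~\ref{lem:ordered} to $F=G[L]$.

\begin{claim}\label{claim:one}
If $x\in L_h$ and $y\in L_i$ are non-adjacent and $h\le i$, then $a_i$ is adjacent to both $x$ and $y$.
\end{claim}

\begin{proof}
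This is clear for $y$, and also for $x$ when $h=i$. If $h<i$, then $a_hx$ and $a_iy$ conflict, since both belong to $S$. By Observation~\ref{obs:star}, $x$ is adjacent to $a_i$ or $y$, and hence to $a_i$.
\end{proof}

\begin{claim}\label{claim:two}
If $p\in L_j$, then $R(p)\subseteq N_G(a_j)$.
\end{claim}

\begin{proof}
The vertex $a_j$ is adjacent to $p$. By Claim~\ref{claim:one}, it is also adjacent to every earlier non-neighbor of $p$ in $L$.

Suppose that some $y\in R(p)$ is not adjacent to $a_j$. Then $py\in E(G)$, and there is a vertex $x<p$ in $L\setminus\{y\}$ that is adjacent to neither $p$ nor $y$. In particular, $xa_j\in E(G)$. Let $L_i$ contain the later of $x$ and $y$, so that $i\le j$. By Claim~\ref{claim:one}, $a_i$ is adjacent to both $x$ and $y$. Since $a_j$ is not adjacent to $y$, we have $i<j$.

Now $a_i\,x\,a_j\,p\,y\,a_i$ is a $5$-cycle. The pairs $a_ia_j$ and $a_ip$ are non-edges by Observation~\ref{obs:star}. The pairs $xp$, $xy$, and $a_jy$ are non-edges by the choice of $x$ and $y$. So the cycle is induced, a contradiction.
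\end{proof}

By Claim~\ref{claim:two}, $|R(p)|\le\Delta$ for all $p\in L$. Lemma~\ref{lem:ordered} and \eqref{eq:SL} yield
\[
|S|\le\Delta|L|-\Delta(|L|-\Delta)=\Delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:color}]
Weakly chordal graphs are perfect~\cite{Hayward}, and cocomparability graphs are perfect by Dilworth's theorem. So $G$ has no induced $C_5$, and $L(G)^2$ is perfect by Theorem~\ref{thm:classes}. Hence $\chi'_S(G)=\SC(G)\le\Delta(G)^2$ by Theorem~\ref{thm:clique}.
\end{proof}

\section{Proof of Theorem~\ref{thm:matching}}\label{sec:matching}

We now choose centers of largest current degree, and let each star mark at most one random leaf, independently of the other stars. A marked leaf makes some later edges unusable. We show that the probability of this is controlled by the degree that the endpoints of these edges lose when the star is removed.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
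Build a star sequence by taking $a_i$ to be a vertex of maximum degree in $G_i$, as long as $G_i$ has an edge. Let $D_i=|N_i|=\Delta(G_i)$. For $b\in N_i$, define
\begin{equation}\label{eq:q}
q_i(b)=\frac{\mu_i(a_i,b)}{D_i\,d_i(b)}=\frac1{D_i}\left(1-\frac{|N_G(b)\cap N_i|}{2d_i(b)}\right).
\end{equation}
Then $0<q_i(b)\le1/D_i$, so $\sum_{b\in N_i}q_i(b)\le1$. Independently for each $i$, mark at most one vertex of $N_i$, where $b$ is marked with probability $q_i(b)$.

Let $M$ be the set of edges $a_ib$ such that $b\in N_i$ is marked and neither $a_i$ nor $b$ has a marked neighbor in $N_1\cup\dots\cup N_{i-1}$. By Observation~\ref{obs:star}, $M$ is an induced matching of $G$.

\begin{claim}\label{claim:survive}
Let $uv\in E(G_{i+1})$. The probability that neither $u$ nor $v$ has a marked neighbor in $N_i$ is at least
\[
\frac{d_{i+1}(u)}{d_i(u)}\cdot\frac{d_{i+1}(v)}{d_i(v)}.
\]
\end{claim}

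\begin{proof}
Let $X$, $Y$, and $Z$ be the sets of vertices of $N_i$ that are adjacent to $u$ but not $v$, to $v$ but not $u$, and to both, respectively. Put $x=|X|/D_i$, $y=|Y|/D_i$, and $z=|Z|/D_i$, so that $x+y+z\le1$.

Every $b\in X$ is adjacent to every $b'\in Y$, since otherwise $a_i\,b\,u\,v\,b'\,a_i$ is an induced $C_5$. As all degrees in $G_i$ are at most $D_i$, it follows from \eqref{eq:q} that $q_i(b)\le(1-y/2)/D_i$ for $b\in X$, and $q_i(b')\le(1-x/2)/D_i$ for $b'\in Y$. So the probability in question is at least
\begin{align*}
1-x\Bigl(1-\frac y2\Bigr)-y\Bigl(1-\frac x2\Bigr)-z
&=(1-x)(1-y)-z\\
&\ge(1-x)(1-y)-z(2-x-y-z)\\
&=(1-x-z)(1-y-z).
\end{align*}
Since $u$ is not adjacent to $a_i$, we have $|X|+|Z|=d_i(u)-d_{i+1}(u)$. Using $d_i(u)\le D_i$, we obtain
\[
1-x-z=1-\frac{d_i(u)-d_{i+1}(u)}{D_i}\ge\frac{d_{i+1}(u)}{d_i(u)}.
\]
In the same way $1-y-z\ge d_{i+1}(v)/d_i(v)$, which proves the claim.
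\end{proof}

Let $b\in N_j$. The edge $a_jb$ belongs to $G_{i+1}$ for every $i<j$. By independence and Claim~\ref{claim:survive},
\begin{align*}
\Pr(a_jb\in M)&\ge q_j(b)\prod_{i<j}\frac{d_{i+1}(a_j)\,d_{i+1}(b)}{d_i(a_j)\,d_i(b)}\\
&=q_j(b)\,\frac{D_j\,d_j(b)}{\deg_G(a_j)\deg_G(b)}\ \ge\ \frac{\mu_j(a_j,b)}{\pi(G)}.
\end{align*}
By Lemma~\ref{lem:mu}~(i), $\sum_{b\in N_j}\mu_j(a_j,b)=|E(G_j)|-|E(G_{j+1})|$. Summing over $j$ and $b$, we conclude that
\[
\IM(G)\ge\mathbb E|M|\ge\frac{|E(G)|}{\pi(G)}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:blowup} and Corollary~\ref{cor:ES}}\label{sec:blowup}

We first show that a graph with no $t$-pentagon has few induced $5$-cycles per edge. The number of vertices is not bounded in terms of the degree, so we must find a dense part of the graph before applying Theorem~\ref{thm:Erdos}.

\begin{lemma}\label{lem:few}
For every $\gamma>0$ and every positive integer $t$, the following holds for all sufficiently large $\Delta$. If $\Delta(G)\le\Delta$ and $G$ has no $t$-pentagon, then $G$ has at most $\gamma|E(G)|\Delta^3$ induced $5$-cycles.
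\end{lemma}

\begin{proof}
Suppose otherwise, and let $m=|E(G)|$. Let $\mathcal C$ be the set of tuples $(v_1,\dots,v_5)$ such that $v_1\dots v_5v_1$ is an induced cycle. Then $|\mathcal C|\ge10\gamma m\Delta^3$. For a vertex $w$, let $\mathcal C_w$ consist of the tuples in $\mathcal C$ with $v_2,v_5\in N_G(w)$.

There are at most $2m\Delta^2$ ordered paths $Q=v_2v_3v_4v_5$. If $Q$ extends to $c(Q)$ tuples of $\mathcal C$, then $v_2$ and $v_5$ have at least $c(Q)$ common neighbors. By the Cauchy--Schwarz inequality,
\[
\sum_w|\mathcal C_w|\ge\sum_Qc(Q)^2\ge\frac{|\mathcal C|^2}{2m\Delta^2}\ge25\gamma^2\Delta^4\sum_w\deg_G(w).
\]
So some non-isolated vertex $w$ has $|\mathcal C_w|\ge25\gamma^2\Delta^4\deg_G(w)$. Since also $|\mathcal C_w|\le\deg_G(w)^2\Delta^3$, we get $\deg_G(w)\ge25\gamma^2\Delta$. Thus $|\mathcal C_w|\ge\alpha\Delta^5$, where $\alpha=625\gamma^4$.

Let $U$ be the set of vertices with at least $\alpha\Delta/6$ neighbors in $N_G(w)$. Then $|U|\le6\Delta/\alpha$. To count the tuples of $\mathcal C_w$ with $v_1\notin U$, choose their entries in the order $v_2,v_1,v_5,v_3,v_4$. There are at most $\alpha\Delta/6$ choices for $v_5$ and at most $\Delta$ for each other entry, giving at most $\alpha\Delta^5/6$ tuples. The order $v_5,v_4,v_3,v_2,v_1$ gives the same bound for the tuples with $v_3\notin U$, and the case $v_4\notin U$ is symmetric.

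Let $W=N_G(w)\cup U$. We have shown that $|\mathcal C\cap W^5|\ge\alpha\Delta^5/2$, while $|W|\le(1+6/\alpha)\Delta$. In particular, $|W|$ tends to infinity with $\Delta$. By Theorem~\ref{thm:Erdos}, $\mathcal C$ contains a product $V_1\times\dots\times V_5$ of sets of size $t$. These sets are disjoint because no tuple of $\mathcal C$ has a repeated entry. So they form a $t$-pentagon, a contradiction.
\end{proof}

The next lemma is a standard application of the deletion method. It lets us pass to an induced subgraph of constant degree, to which the exact theorems apply.

\begin{lemma}\label{lem:sample}
Let $0<\delta\le\frac14$, $D=\delta^{-3}$, $\Delta\ge D$, and $p=D/\Delta$. Let $G$ be a graph with $\Delta(G)\le\Delta$, let $S\subseteq E(G)$, and let $\mathcal B$ be a family of non-empty subsets of $V(G)$. Then there is a set $X\subseteq V(G)$ that contains no member of $\mathcal B$, such that $\Delta(G[X])\le(1+2\delta)D$ and
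\[
|S\cap E(G[X])|\ge(1-2\delta)p^2|S|-2D\sum_{B\in\mathcal B}p^{|B|}.
\]
\end{lemma}

\begin{proof}
Select each vertex independently with probability $p$, and discard the selected vertices with more than $(1+\delta)D+1$ selected neighbors. The remaining vertices induce a graph of maximum degree at most $(1+2\delta)D\le2D$.

Condition on both ends of an edge $uv$ being selected. The number of selected neighbors of $u$ other than $v$ has mean and variance at most $D$. By Chebyshev's inequality, $u$ is discarded with probability at most $1/(\delta^2D)=\delta$, and the same holds for $v$. So the expected number of remaining edges of $S$ is at least $(1-2\delta)p^2|S|$.

Finally, delete one vertex from each member of $\mathcal B$ that remains. The expected number of deletions is at most $\sum_Bp^{|B|}$, and each one removes at most $2D$ edges. Some outcome therefore gives the required set $X$.
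\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Choose $0<\delta\le\frac14$ with $(1+2\delta)^2+\delta\le(1+\varepsilon)(1-3\delta)$, and put
\[
D=\delta^{-3},\qquad\eta=\frac{\delta}{26D^4},\qquad\gamma=\frac{\eta^3}{8}.
\]
Let $\Delta\ge D$ be large enough for Lemma~\ref{lem:few}, and let $p=D/\Delta$.

We start with induced matchings. Let $m=|E(G)|$. Apply Lemma~\ref{lem:sample} with $S=E(G)$, taking $\mathcal B$ to be the vertex sets of the induced $5$-cycles. By Lemma~\ref{lem:few},
\[
2D\sum_{B\in\mathcal B}p^{|B|}\le2\gamma D^4p^2m\le\delta p^2m.
\]
So $G[X]$ has at least $(1-3\delta)p^2m$ edges and no induced $C_5$. Since $\IM(G[X])\le\IM(G)$, Theorem~\ref{thm:matching} gives $(1-3\delta)p^2m\le(1+2\delta)^2D^2\,\IM(G)$. Hence $m\le(1+\varepsilon)\Delta^2\,\IM(G)$.

Now let $S$ be a strong clique of $G$, and let $s(v)$ be the number of edges of $S$ at a vertex $v$. Since $|S|\le2\Delta^2$, we have $\sum_vs(v)\le4\Delta^2$. Define
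\[
W_1=\{v\mid s(v)\ge\eta\Delta\},\qquad W_2=\{v\mid|N_G(v)\cap W_1|\ge\eta\Delta\},
\]
and let $W=W_1\cup W_2$. Then $|W_1|\le4\Delta/\eta$ and $|W_2|\le|W_1|/\eta$, so $|W|\le8\Delta/\eta^2$. Every vertex $v\notin W$ satisfies
\begin{equation}\label{eq:outside}
s(v)<\eta\Delta\qquad\text{and}\qquad\sum_{u\in N_G(v)}s(u)\le2\eta\Delta^2.
\end{equation}

Let $G'$ be the spanning subgraph of $G$ with edge set $S\cup E(G[W])$. If two edges of $S$ do not conflict in $G'$, then they are disjoint, and they are joined in $G$ by an edge with an endpoint outside $W$. By \eqref{eq:outside}, the number of such pairs is at most
\[
\sum_{v\notin W}s(v)\cdot2\eta\Delta^2\le8\eta\Delta^4.
\]
A vertex $v\notin W$ has degree $s(v)$ in $G'$. So at most $\sum_{v\notin W}s(v)^2\Delta^2\le4\eta\Delta^5$ of the $5$-cycles of $G'$ are not contained in $W$. By Lemma~\ref{lem:few}, the graph $G'[W]=G[W]$ has at most $\gamma|W|\Delta^4\le\eta\Delta^5$ induced $5$-cycles.

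Let $\mathcal B$ consist of the vertex sets of the induced $5$-cycles of $G'$, and the sets of four endpoints of pairs of edges of $S$ that do not conflict in $G'$. Then
\[
2D\sum_{B\in\mathcal B}p^{|B|}\le2D(5\eta D^5+8\eta D^4)\le\delta D^2.
\]
Apply Lemma~\ref{lem:sample} to $G'$, $S$, and $\mathcal B$. The graph $G'[X]$ has no induced $C_5$, and $S\cap E(G'[X])$ is a strong clique of $G'[X]$. By Theorem~\ref{thm:clique},
\[
(1-2\delta)p^2|S|-\delta D^2\le(1+2\delta)^2D^2.
\]
Hence $|S|\le(1+\varepsilon)\Delta^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ES}]
If $H$ is bipartite, apply Theorem~\ref{thm:Vu} and \eqref{eq:lower}.

Suppose that $H$ is a non-bipartite subgraph of a blowup of $C_5$. An $H$-free graph has no $|V(H)|$-pentagon, so Theorem~\ref{thm:blowup} gives $s_H(\Delta)\le(1+o(1))\Delta^2$. The graph $K_{\Delta,\Delta}$ gives $s_H(\Delta)\ge\Delta^2$.

In the remaining case, the blowup of $C_5$ with parts of size $\lfloor\Delta/2\rfloor$ is $H$-free, and its $5\lfloor\Delta/2\rfloor^2$ edges form a strong clique. Theorem~\ref{thm:LQYS} gives the matching upper bound.
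\end{proof}

\begin{remark}\label{rem:open}
Our results suggest that Conjecture~\ref{conj:M} may hold for all graphs with no induced $C_5$. An intermediate goal is to show that, in such a graph, every set $S$ of edges contains an induced matching of size at least $|S|/\Delta(G)^2$. Theorem~\ref{thm:clique} is the case where $S$ is a strong clique, and Theorem~\ref{thm:matching} gives the case $S=E(G)$. We have not been able to combine the two proofs, because a center satisfying Lemma~\ref{lem:mu}~(ii) need not have maximum degree.
\end{remark}

\end{document}
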